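# Rigorous analytic bounds on the critical temperature of inhomogeneous Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed formulas for the critical temperature of disordered ferromagnets usually come without control of their error. We derive rigorous bounds for Ising ferromagnets with quenched site disorder, valid on any lattice and for any number of components. They rest on a new correlation inequality: a pair correlation is jointly concave in the quantities $\ln\cosh 2K_{vj}$ of all the bonds that meet at a site $v$. As a result, the disordered model is never more ordered than the model with root-mean-square couplings. A reverse comparison shows that this estimate is exact to first order in the disorder. For a bicomponent material with arbitrary connectivity matrices $\mathbf W$ and $\mathbf Y$ and geometric-mean mixed bonds, the critical temperature is at most that of the homogeneous model $x\mathbf W+(1-x)\mathbf Y$. For proportional matrices we obtain an explicit two-sided enclosure and compare it with the $m$-vicinity estimate.

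## 1 Introduction

Ising models with non-uniform couplings are a standard description of magnetic alloys and diluted magnets. The first quantity needed in applications is the critical temperature as a function of composition. Exact values are rare, and a simulation must be repeated for every composition, so closed formulas are valuable.

Several such formulas are known. Néda [1] tested mean-field expressions for binary alloys by simulation and observed that Kouvel's formula [2] generally lies above the data. Egorov and Osipov [3] extended the $m$-vicinity method, a Gaussian approximation of the density of states, to inhomogeneous models. They derived the compositional dependence of the critical temperature of a bicomponent material and reported errors below 6% on their test lattices. These formulas have no proven error bound.

Rigorous comparisons with a homogeneous model mostly concern independent bonds. Falk and Gehring [4] used concavity in a single coupling to show that the mean coupling overestimates the critical temperature. Two-sided bounds were given in [5, 6]. Recently, Pei [7] obtained lower bounds on correlations of disordered XY models from a convexity property implied by Ginibre's inequality. Fisher's self-avoiding-walk bound [8] is more general, but it is not exact even for the pure lattice.

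Site disorder is harder, because all the bonds of a site change together. In fact, the mean-coupling bound is false for it (Section 4). Here we find the variable in which correlations are concave under such a simultaneous change. To our knowledge, this inequality and the resulting bound for arbitrary site disorder are new.

Section 2 contains the correlation inequalities, and Section 3 the bounds for a general model. The bicomponent material is treated in Section 4. Section 5 compares the bounds with published simulations, and Section 6 summarizes the results and their limitations.

## 2 Basic expressions of the comparison method

Consider finitely many spins $s_i=\pm1$ with the weight $\exp\big(\sum_{i<j}K_{ij}s_is_j\big)$, where $K_{ij}\ge0$. Non-negative fields are represented by bonds to one extra spin $s_g$, so that a magnetization $\langle s_a\rangle$ becomes the pair correlation $\langle s_as_g\rangle$.

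We use two standard facts [9]. *Griffiths' inequality* states that correlations are non-decreasing in every $K_{ij}$. *Ginibre's inequality* states that, for two independent copies $s,s'$ of the model,

$$\Big\langle\prod_k\big(s_{A_k}\pm s'_{A_k}\big)\Big\rangle\ge0$$

for any sets $A_k$ and any signs, where $s_A=\prod_{i\in A}s_i$.

Fix sites $v,a,b$. Write $h_j=K_{vj}$, and let $\phi(h)=\langle s_as_b\rangle$ with all other couplings fixed. We introduce two increasing functions on $[0,\infty)$:

$$\ell(h)=\ln\cosh 2h,\qquad G(u)=u\tanh u-\ln\cosh u. \tag{1}$$

**Theorem 1.**

*(a) The function $\phi$ is jointly concave in the variables $\ell(h_j)$. It is therefore also jointly concave in the variables $h_j^2$.*

*(b) In the region $h_j>0$, $\sum_jh_j\le\lambda$, it is jointly convex in the variables $h_j^{-4\lambda}$. Absent bonds are left out.*

*(c) If $v\ne a,b$ and $\sum_jh_j\le\lambda$, then $\phi(\xi h)$, $\xi\ge0$, is a convex function of $G(\lambda\xi)$.*

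Part (a) is the central result. For $v=a$ it follows from the Ding–Song–Sun inequality [10], which implies concavity in $h$ itself. For other sites concavity in $h$ fails: the chain $a$–$v$–$b$ has $\phi=\tanh h_a\tanh h_b$.

The proof of (a) combines Suzuki's identification of two Ising copies with a four-state clock model [11] and Ginibre's change of variables [9]. Messager, Miracle-Solé and Pfister [12] used that change of variables to compare rotators with and without phase shifts. Parts (b) and (c), which are similar in spirit to [7], are derived in Appendix A.

*Proof of (a).* By spin-flip symmetry we may fix $s_v=1$, so the $h_j$ become fields on the other sites. Since $\phi$ is continuous, it suffices to prove

$$\phi(h')+\phi(h'')\le2\phi(h)\quad\text{whenever}\quad \cosh^22h_j=\cosh2h_j'\cosh2h_j''\ \text{ for all } j. \tag{2}$$

With $p_j=h_j'+h_j''$ and $r_j=h_j'-h_j''$, the condition in (2) reads

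$$\sinh^22h_j=\sinh^2p_j+\sinh^2r_j. \tag{3}$$

Take independent copies $s,s'$ in the fields $h',h''$. Set $s_j=\cos\theta_j+\sin\theta_j$ and $s_j'=\cos\theta_j-\sin\theta_j$, where $\theta_j$ is a multiple of $\pi/2$. Writing $\theta_{ij}=\theta_i-\theta_j$, we have

$$s_is_j+s_i's_j'=2\cos\theta_{ij},\qquad h_j's_j+h_j''s_j'=p_j\cos\theta_j+r_j\sin\theta_j .$$

Describe two further copies, both in the field $h$, by angles $\eta_j$ in the same way. Their field term is $2h_j\cos\eta_j$. With $\theta_v=\eta_v=0$,

$$2\phi(h)-\phi(h')-\phi(h'')=2\langle\cos\eta_{ab}-\cos\theta_{ab}\rangle .$$

Now put $\theta_j=\alpha_j+\beta_j$ and $\eta_j=\alpha_j-\beta_j$. Here $\alpha_j,\beta_j$ are multiples of $\pi/4$ modulo $2\pi$ whose difference is a multiple of $\pi/2$. Every pair $(\theta_j,\eta_j)$ is obtained exactly twice. We set $\alpha_v=\beta_v=0$. Up to a positive factor, the last average equals

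$$\sum_{\alpha,\beta}\sin\alpha_{ab}\sin\beta_{ab}\ \exp\Big(4\sum_{\substack{i<j\\ i,j\ne v}}K_{ij}\cos\alpha_{ij}\cos\beta_{ij}\Big)\prod_{j\ne v}Q_j(\alpha_j,\beta_j). \tag{4}$$

The $8\times8$ matrix $Q_j$ is zero unless $\alpha-\beta$ is a multiple of $\pi/2$, and otherwise

$$Q_j(\alpha,\beta)=\exp\big[2h_j\cos(\alpha-\beta)+p_j\cos(\alpha+\beta)+r_j\sin(\alpha+\beta)\big].$$

Kernels of the form $f(\alpha)f(\beta)$ are positive semidefinite. So are sums, entrywise products and entrywise exponentials of positive semidefinite kernels. The sum of all entries of such a kernel is non-negative. Hence (4) is non-negative once every $Q_j$ is shown to be positive semidefinite.

Drop the index $j$. The matrix $Q$ has two $4\times4$ blocks. In the first, $\alpha,\beta\in\{0,\pi/2,\pi,3\pi/2\}$. This block commutes with the shift by $\pi$. On vectors that are even and odd under the shift, it acts respectively as

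$$2\begin{pmatrix}\cosh(2h+p)&\cosh r\\ \cosh r&\cosh(2h-p)\end{pmatrix},\qquad 2\begin{pmatrix}\sinh(2h+p)&\sinh r\\ \sinh r&\sinh(2h-p)\end{pmatrix}.$$

By (3), $2h\ge|p|$, so all diagonal entries are non-negative. Again by (3), the determinants divided by 4 are

$$\sinh^22h+\cosh^2p-\cosh^2r=2\sinh^2p\ge0,\qquad \sinh^22h-\sinh^2p-\sinh^2r=0 .$$

Thus the first block is positive semidefinite. The second block, with odd multiples of $\pi/4$, is obtained from it by the substitution $(p,r)\to(r,-p)$, which preserves (3). This proves (2).

Finally, $\ell(\sqrt y)$ is concave in $y$, because its derivative $\tanh(2\sqrt y)/\sqrt y$ decreases. Since $\phi$ is non-decreasing, it is also concave in the $h_j^2$. ∎

## 3 Critical properties

Let each site $i$ of a countable lattice carry a species $\omega_i$ from a finite set, independently of the other sites. The couplings are $K_{ij}=KJ_{ij}$, where $K=1/k_BT$ and $J_{ij}=J_{ij}(\omega_i,\omega_j)\ge0$ is an arbitrary function of the two species. A bar denotes the disorder average.

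Let $\hat J_{ij}$ be the largest possible value of $J_{ij}$. We assume that each site has finitely many partners with $\hat J_{ij}>0$, and that $w=\sup_i\sum_j\hat J_{ij}$ is finite.

The critical point is $K_c=\inf\{K:\overline{\langle s_0\rangle^+}>0\}$, where $\langle\cdot\rangle^+$ is the infinite-volume plus state and $0$ is a reference site. For a non-random matrix $\mathbf A$ we denote the critical point by $K_c[\mathbf A]$.

**Correlations and magnetization.** With $\lambda=Kw$, define three non-random matrices by

$$\ell(K^*_{ij})=\overline{\ell(KJ_{ij})},\qquad J^+_{ij}=\Big(\overline{J_{ij}^2}\Big)^{1/2},\qquad J^-_{ij}=\Big(\overline{J_{ij}^{-4\lambda}}\Big)^{-1/(4\lambda)}. \tag{5}$$

If $J_{ij}$ can vanish, we set $J^-_{ij}=0$. Subscripts on averages indicate the couplings.

**Theorem 2.** *In every finite volume,*

$$\langle s_as_b\rangle_{K\mathbf J^-}\le\overline{\langle s_as_b\rangle}\le\langle s_as_b\rangle_{\mathbf K^*}\le\langle s_as_b\rangle_{K\mathbf J^+}. \tag{6}$$

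*The same inequalities hold for the spontaneous magnetization $\langle s_0\rangle^+$.*

*Proof.* Fix all species except $\omega_v$. Only bonds at $v$ depend on $\omega_v$. By Theorem 1(a) and Jensen's inequality, the average of $\langle s_as_b\rangle$ over $\omega_v$ is at most the correlation in which each $\ell(K_{vj})$ is replaced by its average over $\omega_v$.

In the new model, each bond still depends only on the species at its ends, so the step can be repeated. After all sites are treated, every $\ell(K_{ij})$ is fully averaged. This gives the middle inequality. The right inequality follows from $K^*_{ij}\le KJ^+_{ij}$, which holds by concavity of $\ell(\sqrt y)$.

For the left inequality, first delete the bonds that can vanish, which only lowers correlations. Then average $K_{ij}^{-4\lambda}$ site by site, using Theorem 1(b). No coupling ever exceeds $K\hat J_{ij}$, so the condition $\sum_jh_j\le\lambda$ holds at every step.

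It remains to treat the magnetization. In a finite volume $\Lambda$, let $\partial\Lambda$ be the set of its sites with a partner outside. The plus boundary condition acts on $\partial\Lambda$ as the field $\sum_{j\notin\Lambda}K_{ij}$. Any larger field on $\partial\Lambda$ gives the same infinite-volume limit. Indeed, by Griffiths' inequality, the resulting magnetization lies between the plus magnetizations in $\Lambda$ and in $\Lambda\setminus\partial\Lambda$.

We may therefore use the non-random field $K\sum_{j\notin\Lambda}\hat J_{ij}$ in all four models. It respects the condition $\sum_jh_j\le\lambda$ and is unchanged by averaging. Apply the argument above to $\langle s_0s_g\rangle$ and let $\Lambda$ exhaust the lattice. ∎

**Critical temperature.** Theorem 2 gives, at any strength of disorder,

$$K_c\ge K^+,\qquad K^+=K_c[\mathbf J^+]. \tag{7}$$

If all bonds have the same distribution, the middle inequality of (6) gives the sharper closed expression

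$$\overline{\ln\cosh 2K_cJ}\ \ge\ \ln\cosh2K_0, \tag{8}$$

where $K_0$ is the critical point of the same lattice with unit bonds. On the square lattice the right side is $\frac12\ln2$.

**Error of the estimate.** Suppose that on every bond the largest and smallest values of $J_{ij}$ differ by at most a factor $\rho$, and that $0<K^+<\infty$. Then

$$0\le\ln\frac{K_c}{K^+}\le\frac{1+2\rho wK^+}{4}\,\ln^2\rho. \tag{9}$$

To prove this we use Hoeffding's lemma [13]: if $X$ takes values in an interval of length $L$, then $\ln\overline{e^{tX}}\le t\overline X+t^2L^2/8$. Taking $X=\ln J_{ij}$ with $t=2$ and $t=-4\lambda$ gives

$$\ln(J^+_{ij}/J^-_{ij})\le\tfrac14(1+2\lambda)\ln^2\rho .$$

For $K<K_c$ the model $K\mathbf J^-$ has zero magnetization by Theorem 2. Therefore

$$K\exp\big[-\tfrac14(1+2Kw)\ln^2\rho\big]\le K^+ .$$

Also $K_c\le\rho K^+$, because $J_{ij}\ge J^+_{ij}/\rho$. Using this in the exponent and letting $K\to K_c$ yields (9). The error of the estimate $K^+$ is thus at most of second order in the disorder.

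## 4 Model of bicomponent material

We now take the model of [3]. A site belongs to the first component with probability $x>0$, independently of the others. This is the standard infinite-lattice form of a fixed fraction $x$. A bond equals $W_{ij}$ within the first component, $Y_{ij}$ within the second, and $\sqrt{W_{ij}Y_{ij}}$ between them. Then

$$\overline{J_{ij}^2}=x^2W_{ij}^2+2x(1-x)W_{ij}Y_{ij}+(1-x)^2Y_{ij}^2$$

is a perfect square, and (7) becomes

$$K_c(x)\ge K_c\big[x\mathbf W+(1-x)\mathbf Y\big]. \tag{10}$$

No relation between $\mathbf W$ and $\mathbf Y$ is required. The two components may have different ranges and anisotropies.

**Proportional matrices.** Let $\mathbf Y=\mu\mathbf W$ with $0\le\mu\le1$. Then $J_{ij}=W_{ij}\xi_i\xi_j$, where $\xi_i$ equals $1$ or $\sqrt\mu$. Put $w=\sup_i\sum_jW_{ij}$ and $\lambda_0=wK_c(1)$.

**Theorem 3.** *For every $\lambda>0$ that satisfies*

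$$xG(\lambda)+(1-x)G(\sqrt\mu\,\lambda)>G\big(\sqrt{\lambda_0\lambda}\big), \tag{11}$$

*we have*

$$\frac{\lambda_0}{x+\mu(1-x)}\le wK_c(x)\le\lambda. \tag{12}$$

*The left inequality holds whether or not (11) has a solution.*

*Proof.* The left inequality is (10).

For the right one, set $K=\lambda/w$ and define $\xi_*\le1$ by $G(\lambda\xi_*)=\overline{G(\lambda\xi)}$. Condition (11) says that $K\xi_*^2>K_c(1)$.

In a finite volume use the boundary fields $K\xi_i\sum_{j\notin\Lambda}W_{ij}$, which are admissible by the proof of Theorem 2. All couplings at a site $v$ then have the form $\xi_vh_j$ with $\sum_jh_j\le\lambda$. By Theorem 1(c) and Jensen's inequality, replacing $\xi_v$ by $\xi_*$ does not increase the average of $\langle s_0s_g\rangle$ when $v\ne0$. We make this replacement at all such sites in turn.

At the remaining site, $\xi_0=1\ge\xi_*$ with probability $x$. Hence

$$\overline{\langle s_0\rangle^+}\ge x\,\langle s_0\rangle^+_{K\xi_*^2\mathbf W}>0. \qquad ∎$$

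In terms of temperatures, the left inequality of (12) is

$$T_c(x)\le xT_c(1)+(1-x)T_c(0). \tag{13}$$

The critical temperature therefore never rises above the straight line joining the pure components. For geometric-mean mixing, Kouvel's formula reduces to this line, so (13) proves Néda's observation [1] in that case.

**Large coordination number.** For proportional matrices, the $m$-vicinity estimate of [3] is

$$K_c^{\rm mv}(x)=\left[|E_{01}|\,\big(\overline\xi\big)^2\left(1+\sqrt{\frac{4(q_1-1)}{q_1}R-3}\right)\right]^{-1},\qquad R=\frac{\overline{\xi^2}}{\big(\overline\xi\big)^2}. \tag{14}$$

Here $|E_{01}|=\frac12\sum_jW_{ij}$ and $q_1=(\sum_jW_{ij})^2/\sum_jW_{ij}^2$.

Both (12) and (14) can be tested on the Bethe lattice with $n+1$ unit bonds per site, where $\tanh K_c(1)=1/n$.

The plus magnetization is at least the percolation probability for independent bonds open with probabilities $\tanh K_{ij}$ [6]. These probabilities are at least $\xi_i\xi_j\tanh K$. Percolation with the latter probabilities is a branching process whose mean matrix has rank one and eigenvalue $n\overline{\xi^2}\tanh K$. It survives when this eigenvalue exceeds 1. Together with (12), for $n\overline{\xi^2}>1$,

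$$\frac{1}{\overline{\xi^2}}\operatorname{artanh}\frac1n\le K_c(x)\le\operatorname{artanh}\frac{1}{n\overline{\xi^2}}. \tag{15}$$

This has three consequences.

1. The lower bound in (12) has relative error $O(n^{-2})$ on this lattice. The factor $x+\mu(1-x)$ therefore cannot be reduced in a bound valid for all lattices.
2. If $R>1$, then for large $n$ the true $K_c$ is smaller than the mean-coupling value $K_c(1)/(\overline\xi)^2$. So the bound for independent bonds [4] does not extend to site disorder.
3. With $q_1=2|E_{01}|=n+1$, the ratio $K_c^{\rm mv}/K_c$ tends to $2R/(1+\sqrt{4R-3})$, which exceeds 1 whenever $R>1$. For $\mu=0$ and $x=1/2$, the error of (14) tends to about 24%.

## 5 Comparison with published Monte Carlo results

No simulations were performed for this work. The tables contain published data and direct evaluations of the formulas above.

Table 1 concerns the site-diluted simple cubic lattice, for which $K_0=0.2216546$ [14]. Here (8) reads $\cosh2K_c\ge(\cosh2K_0)^{1/x^2}$. Although it is a one-sided bound, it is closer to the data than the $m$-vicinity estimate.

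**Table 1.** Critical point of the site-diluted cubic lattice. Deviations from the simulation are in parentheses.

| $x$ | Simulation [15] | Lower bound (8) | Estimate (14) |
|---|---|---|---|
| 0.80 | 0.28574 | 0.2795 (2.2%) | 0.2504 (12.4%) |
| 0.65 | 0.37017 | 0.3483 (5.9%) | 0.3209 (13.3%) |

Table 2 concerns one of the test lattices of [3]: the cubic lattice with unit bonds to 18 neighbors and $\mu=1/2$. The only input is the pure critical point, $\lambda_0=18K_c(1)\approx1.160$ [16].

**Table 2.** Values of $18K_c(x)$ for the 18-neighbor lattice with $\mu=1/2$.

| $x$ | Lower bound (12) | Upper bound (12) | Estimate (14) |
|---|---|---|---|
| 0.25 | 1.856 | 2.00 | 1.696 |
| 0.50 | 1.546 | 1.67 | 1.413 |
| 0.75 | 1.325 | 1.39 | 1.212 |
| 1 | 1.160 | 1.160 | 1.063 |

Given this input, the harmonic mean of the two bounds is guaranteed to be within 4% of the true value in every row. The estimate (14) lies more than 8% below the allowed interval. This exceeds the 6% reported in [3], and the discrepancy is already present for the pure lattice.

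## 6 Conclusions

Pair correlations of an Ising ferromagnet are jointly concave in $\ln\cosh2K_{vj}$ over the bonds of any one site. Consequently, the correlations and magnetization of every site-disordered ferromagnet are bounded above by those of an explicit non-random model, and a reverse comparison bounds them below. This gives the general bounds (7)–(9), the bicomponent bound (10) and the enclosure (12). The estimate is exact for the pure components, and its error is at most of second order in the disorder. For proportional matrices it is also asymptotically exact on highly coordinated Bethe lattices.

The results have three limitations. They require the critical point of a homogeneous model as input. The upper bounds on $K_c$ are useful only for moderate contrast between the components. Finally, (7) can be loose for strongly non-proportional interactions.

The last point is visible in a nearest-neighbor binary alloy with arbitrary $J_{AA},J_{AB},J_{BB}$. Let $\tau_1\ge|\tau_2|$ be the eigenvalues of the matrix $\sqrt{x_\omega x_{\omega'}}J_{\omega\omega'}$, where $x_\omega$ are the concentrations. Then (7) gives $K_c\ge K_0/\sqrt{\tau_1^2+\tau_2^2}$, while Kouvel's formula is $K_0/\tau_1$. We do not settle whether the latter is a bound when $\tau_2\ne0$.

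## Appendix A. Derivation of the convexity properties

Fix $s_v=1$, and let $\langle\cdot\rangle_0$ denote the model with $v$ deleted. Write $O=s_as_b$, $X=\sum_jh_js_j$ and $Z=\langle e^X\rangle_0$, so that $\phi=\langle Oe^X\rangle_0/Z$. Subscripts on $\phi$ denote derivatives with respect to $h$. With primes for a second copy,

$$Z^2\phi_j=\tfrac12\big\langle(O-O')(s_j-s_j')\,e^{X+X'}\big\rangle_0. \tag{A1}$$

By Ginibre's inequality, the power series of (A1) in $h$ has non-negative coefficients.

**Proof of Theorem 1(b).** Define the quadratic forms

$$H[u]=\sum_{j,k}\phi_{jk}u_ju_k,\qquad D[u]=\sum_j\phi_ju_j^2/h_j .$$

Along a path on which every $h_j^2$ is linear, $\ddot h_j=-\dot h_j^2/h_j$. Theorem 1(a) therefore gives

$$H[u]\le D[u]\quad\text{for all real }u. \tag{A2}$$

By (A1), $\partial_k(Z^2\phi_j)\ge0$. Hence $\phi_{jk}\ge-2\langle s_k\rangle\phi_j\ge-2\phi_j$. The symmetric matrix $N_{jk}=\max(0,-\phi_{jk})$ thus satisfies $N_{jk}\le2\phi_j$. For $u\ge0$, the inequality $2u_ju_k\le u_j^2h_k/h_j+u_k^2h_j/h_k$ gives

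$$-H[u]\le\sum_{j,k}N_{jk}u_ju_k\le\sum_{j,k}N_{jk}\frac{u_j^2h_k}{h_j}\le2\lambda D[u]. \tag{A3}$$

Split an arbitrary $u$ into its positive and negative parts, $u=u^+-u^-$. From (A2) and (A3),

$$H[u]=2H[u^+]+2H[u^-]-H[u^++u^-]\ge-(1+4\lambda)D[u].$$

The region $\sum_jh_j\le\lambda$ is convex in the variables $h_j^{-4\lambda}$. Along a straight line in these variables, $\ddot h_j=(1+4\lambda)\dot h_j^2/h_j$. Therefore

$$\ddot\phi=H[\dot h]+(1+4\lambda)D[\dot h]\ge0. \qquad ∎$$

**Proof of Theorem 1(c).** Let $F(\xi)=\phi(\xi h)$ and $Z(\xi)=\langle e^{\xi X}\rangle_0=\langle\cosh\xi X\rangle_0$. Since $v\ne a,b$, spin-flip symmetry makes $F$ even. By (A1), $Z^2F'$ is then an odd power series with non-negative coefficients. Hence $Z^2F'/\xi$ is non-negative and non-decreasing for $\xi>0$.

Since $|X|\le\lambda$,

$$\frac{Z'}{Z}=\frac{\langle X\sinh\xi X\rangle_0}{\langle\cosh\xi X\rangle_0}\le\lambda\tanh\lambda\xi ,$$

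so $\cosh(\lambda\xi)/Z$ is non-decreasing as well. Using $G'(u)=u/\cosh^2u$, we find that

$$\frac{dF}{dG(\lambda\xi)}=\frac1{\lambda^2}\cdot\frac{Z^2F'}{\xi}\cdot\frac{\cosh^2\lambda\xi}{Z^2}$$

is a product of non-negative, non-decreasing functions. Thus $F$ is convex in $G(\lambda\xi)$. ∎
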